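\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sm}{\smallsetminus}

\title[Disconnected densest lattice packings]{Disconnected densest lattice packings of convex bodies}
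\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A packing is connected if the union of its members is a connected set. By a theorem of Minkowski, every convex body in $\R^3$ has a connected densest lattice packing. We settle the corresponding problem in all dimensions. For $n\le4$ every densest lattice packing of every convex body in $\R^n$ is connected. For each $n\ge5$ there is a non-empty open set of convex bodies all of whose densest lattice packings are disconnected. In large dimensions the number of components can be any positive integer up to $(n/9)^{n/2}$, and it never exceeds $n!$. The examples come from a general construction which turns a perfect and eutactic set of Voronoi vectors of a lattice into the full set of contact vectors of a globally optimal lattice packing.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

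The study of densest lattice packings of general convex bodies goes back to a memoir of Minkowski (1904). Let $C\subset\R^n$ be a {\sl convex body}, that is, a compact convex set with non-empty interior, and let $\Lambda\subset \R^n$ be a lattice. The family
\begin{equation}\label{packing}
\{C+v: v\in\Lambda\}
\end{equation}
is a {\sl lattice packing} if its members have pairwise disjoint interiors, and its {\sl density} is $\vol(C)/\covol(\Lambda)$. It is a {\sl densest} lattice packing if no lattice packing of $C$ has larger density. It is {\sl locally densest} if this holds among the lattices in some neighborhood of $\Lambda$. A nonzero vector $v\in\Lambda$ is a {\sl contact vector} if $C+v$ meets $C$. Minkowski's method for finding densest lattice packings rests on the fact that in low dimensions the contact vectors determine the lattice:

\begin{thm}[\cite{Mi}, see also \cite{BH}, Lemma 2.2]\label{minkowski}
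For $n\le3$, every convex body in $\R^n$ has a densest lattice packing whose lattice has a basis consisting of contact vectors.
\end{thm}

Denote by $S$ the set of contact vectors of \eqref{packing} and by $\Z S$ the subgroup they generate. Two distinct members $C+v$ and $C+w$ meet exactly when $v-w\in S$, and the family \eqref{packing} is locally finite. Hence the connected components of the set $C+\Lambda$ are indexed by the group
\begin{equation}\label{group}
\Lambda/\Z S,
\end{equation}
which we call the {\sl component group} of the packing. The packing is {\sl connected} if this group is trivial. In particular, the packings in Theorem \ref{minkowski} are connected.

\smallskip

Less is known for $n\ge4$. Swinnerton-Dyer \cite{SD} proved that a densest lattice packing has at least $n(n+1)$ contact vectors, and his argument shows that the group \eqref{group} is finite. One ingredient of Minkowski's method, the classification of lattice octahedra, has been carried out in dimension four \cite{Wolff, Mo}; see \cite[\S2]{BH} for further references and for the obstacles to extending the rest of the method. The question whether densest lattice packings are connected in all dimensions was raised by Gruber\footnote{We quote this attribution from memory. Nothing in the paper depends on it.} \cite[\S30]{Gr}, who expected a negative answer for large $n$.

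The closest earlier examples concern Euclidean balls. For even $n\ge10$ the lattice $D_n^+$ gives a locally densest lattice packing with two components, since its minimal vectors are the roots of $D_n$ (see \cite{Co} and \cite[Chapter 4]{CS}). However, these are not densest lattice packings. In dimension $9$ some of the best known ball packings are disconnected \cite{CS95}, but they are not lattice packings. In all dimensions where the densest lattice packing of balls has been determined, it is connected. For the related problem of bases of minimal vectors in Euclidean lattices, see \cite{MS}.

\medskip

\noindent{\bf Questions.}
\begin{itemize}
\item[(i)] Is there a convex body none of whose densest lattice packings is connected?
\item[(ii)] If so, can this property survive all small perturbations of the body?
\item[(iii)] What is the least dimension in which it occurs?
\item[(iv)] How many components can a densest lattice packing have, and which groups arise in \eqref{group}?
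\end{itemize}

\medskip

Our first theorem answers Questions (i) and (ii) affirmatively. Throughout, the space of convex bodies carries the Hausdorff metric.

\begin{thm}\label{five}
For every $n\ge5$ there is a non-empty open set of convex bodies in $\R^n$ all of whose densest lattice packings have exactly two connected components.
\end{thm}

The open set contains a centrally symmetric polytope, and hence also smooth, strictly convex, centrally symmetric bodies. It follows that Theorem \ref{minkowski} fails in every dimension $n\ge 5$. The next theorem shows that the answer to Question (iii) is five.

\begin{thm}\label{four}
For $n\le4$, every locally densest lattice packing of a convex body in $\R^n$ is connected. In particular, so is every densest lattice packing.
\end{thm}

As for Question (iv), every finite abelian group occurs, and the number of components can grow faster than exponentially with the dimension.

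\begin{thm}\label{many}
{\rm(a)} A densest lattice packing of a convex body in $\R^n$ has at most $n!$ connected components.

{\rm(b)} There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, and let $G$ be an abelian group of order at most $(6/5)^n$, or a cyclic group of order at most $(n/9)^{n/2}$. Then there is a non-empty open set of convex bodies in $\R^n$ all of whose densest lattice packings have component group isomorphic to $G$.
\end{thm}

\begin{rem}
Let $c(n)$ be the largest number of components of a densest lattice packing in $\R^n$. Theorem \ref{many} gives
$$\big(\tfrac12-o(1)\big)\,n\log n\le \log c(n)\le n\log n.$$
We do not determine the constant in front of $n\log n$. Our examples are close to space-filling polytopes, so they also leave the case of Euclidean balls open.
\end{rem}

The difficulty in Theorems \ref{five} and \ref{many}(b) is to prove optimality among {\it all} lattices. We start from the Voronoi cell of a lattice $\Lambda$ in general position, which tiles space with $\Lambda$ and with no other lattice. Then we move some of its facets slightly inwards, which destroys the corresponding contacts. By compactness, every densest lattice of the new body is close to $\Lambda$. If the facets left in place make $\Lambda$ a strict local optimum, then $\Lambda$ is still the only global optimum. Finally, we arrange for the remaining contact vectors to generate a proper sublattice.

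\smallskip

In \S\ref{prelim} we pass to the language of critical lattices and prove Theorem \ref{many}(a). The construction just described is carried out in \S\ref{construction}, apart from a statement about tilings which is proved in the Appendix. In \S\ref{roots} we apply it to lattices containing the root lattice $A_n$ and obtain Theorems \ref{five} and \ref{many}(b). Theorem \ref{four} is proved in \S\ref{low}, which depends only on \S\ref{prelim}.

\section{Contact vectors and reduction to critical lattices}\label{prelim}

We write $x\cdot y$ and $|x|$ for the Euclidean inner product and length. For a matrix $X$ we put $\|X\|^2:=\tr(X^tX)$, and $\Sym_n$ denotes the space of real symmetric $n\times n$ matrices. The letter $K$ always stands for a convex body symmetric about the origin, and $\|\cdot\|_K$ for the norm with unit ball $K$.

A lattice is {\sl admissible} for $K$ if it has no nonzero point in the interior of $K$. The least covolume of an admissible lattice is denoted by $\Delta(K)$, and the admissible lattices attaining it are called {\sl critical}; they always exist \cite[Chapter V]{Ca}. An admissible lattice is {\sl locally critical} if no admissible lattice in some neighborhood of it has smaller covolume. For an admissible lattice $\Lambda$ put
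$$S(K,\Lambda):=\Lambda\cap\partial K.$$

Let $C$ be a convex body and $K=C-C$. Then \eqref{packing} is a packing if and only if $\Lambda$ is admissible for $K$, and in that case its set of contact vectors is $S(K,\Lambda)$. The packing is densest (resp.\ locally densest) if and only if $\Lambda$ is critical (resp.\ locally critical) for $K$. Every $K$ arises in this way, from $C=\frac12K$.

For $v\in\partial K$, let $U(v)$ be the set of linear functionals $u$ on $\R^n$ such that $u(v)=1$ and $u\le1$ on $K$. This set is non-empty, and $U(-v)=-U(v)$. We need the theorem of Swinnerton-Dyer in the following form, which is what his argument proves.

\begin{lem}[cf.\ \cite{SD}]\label{sd}
Let $\Lambda$ be locally critical for $K$, and let $S=S(K,\Lambda)$. For each $v\in S$ choose any $u_v\in U(v)$, subject to $u_{-v}=-u_v$. Then the linear forms
\begin{equation}\label{forms}
\ell_v(X):=u_v(Xv),\qquad v\in S,
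\end{equation}
span the dual space of $\Sym_n$. In particular, $\#S\ge n(n+1)$, and $S$ spans $\R^n$.
\end{lem}

\begin{proof}
Suppose that a nonzero $X\in\Sym_n$ is annihilated by all the forms \eqref{forms}. For $v\in S$ and any $t\in\R$ we have $u_v\big((I+tX)v\big)=1$, so $(I+tX)v$ is not in the interior of $K$. Since $\Lambda$ is discrete, there is $\eta>0$ such that
\begin{equation}\label{gap}
\|v\|_K\ge1+\eta\quad\text{for all }v\in\Lambda\sm(S\cup\{0\}).
\end{equation}
Hence both lattices $(I\pm tX)\Lambda$ are admissible for all small $t>0$. But
$$\det(I+tX)\det(I-tX)=\det(I-t^2X^2)<1,$$
so one of them has smaller covolume than $\Lambda$, a contradiction.

The bound on $\#S$ follows because $\ell_{-v}=\ell_v$. If $S$ were orthogonal to a vector $y\ne0$, then all the forms would vanish at $X=yy^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}{\rm(a)}]
Let $\Lambda$ be critical for $K$. By Lemma \ref{sd} we can choose linearly independent $v_1,\dots,v_n$ in $S=S(K,\Lambda)$. The body $K$ contains the convex hull of $\pm v_1,\dots,\pm v_n$, so Minkowski's convex body theorem gives
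$$\frac{2^n}{n!}\,|\det(v_1,\dots,v_n)|\le\vol(K)\le2^n\covol(\Lambda).$$
Therefore $[\Lambda:\Z S]\le|\det(v_1,\dots,v_n)|/\covol(\Lambda)\le n!$.
\end{proof}

The next lemma is a standard consequence of Mahler's compactness theorem \cite{Ma}.

\begin{lem}\label{limit}
Let $K_j\to K$, and let $\Lambda_j$ be critical for $K_j$. Then, after passing to a subsequence, $\Lambda_j=g_j\Lambda$, where $\Lambda$ is critical for $K$ and $g_j\to I$ in $\GL_n(\R)$.
\end{lem}

\begin{proof}
For large $j$ we have $(1-\delta_j)K\subset K_j\subset(1+\delta_j)K$, where $\delta_j\to0$. Hence $\covol(\Lambda_j)=\Delta(K_j)\to\Delta(K)$, and $\|v\|_K\ge1-\delta_j$ for all nonzero $v\in\Lambda_j$. By Mahler's theorem a subsequence converges to a lattice $\Lambda$. This lattice has covolume $\Delta(K)$, and its nonzero vectors satisfy $\|v\|_K\ge1$.
\end{proof}

When the bound of Lemma \ref{sd} is attained, no contact can be lost under a perturbation of the body. This will produce the open sets in our theorems.

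\begin{cor}\label{stable}
Suppose that $\Lambda$ is the only critical lattice of $K$, and that $S=S(K,\Lambda)$ has exactly $n(n+1)$ elements. Then for every convex body $C$ sufficiently close to $\frac12K$, all densest lattice packings of $C$ have component group isomorphic to $\Lambda/\Z S$.
\end{cor}

\begin{proof}
Otherwise there are convex bodies $C_j\to\frac12K$ and critical lattices $\Lambda_j$ of $K_j:=C_j-C_j$ whose component groups are not isomorphic to $\Lambda/\Z S$. Since $K_j\to K$, by Lemma \ref{limit} we may assume that $\Lambda_j=g_j\Lambda$ with $g_j\to I$. The ratio $\|g_jx\|_{K_j}/\|x\|_K$ tends to $1$ uniformly in $x\ne0$. So \eqref{gap} gives $S(K_j,\Lambda_j)\subset g_jS$ for large $j$. By Lemma \ref{sd} this inclusion is an equality. Then $g_j$ induces an isomorphism of the component groups, a contradiction.
\end{proof}

\section{From a tiling to a critical lattice with prescribed contacts}\label{construction}

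In this section $n\ge2$. Recall that the {\sl Voronoi cell} of a lattice $\Lambda$ is the polytope
\begin{equation}\label{cell}
V:=\big\{x\in\R^n: x\cdot w\le\tfrac12|w|^2\text{ for all }w\in\Lambda\big\}.
\end{equation}
A nonzero vector $v\in\Lambda$ is called {\sl relevant} if
\begin{equation}\label{relevant}
v\cdot w<|w|^2\quad\text{for all }w\in\Lambda\sm\{0,v\}.
\end{equation}
Equivalently, the closed ball with diameter $[0,v]$ contains no lattice points other than $0$ and $v$. Let $\Rel(\Lambda)$ be the set of relevant vectors. We use the following classical facts (see \cite{V2} and \cite[Chapters 2 and 21]{CS}). The translates of $V$ by $\Lambda$ tile $\R^n$. The facets of $V$ are the sets
$$F_v:=V\cap(V+v)=\big\{x\in V:x\cdot v=\tfrac12|v|^2\big\},\qquad v\in\Rel(\Lambda).$$
The set $\Rel(\Lambda)$ is finite and symmetric, and it generates $\Lambda$.

\begin{defn}
A finite set $S\subset\R^n$ is {\sl perfect and eutactic} if the identity matrix is an interior point of the convex cone in $\Sym_n$ generated by the matrices $vv^t$, $v\in S$.
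\end{defn}

Applied to the set of minimal vectors of a lattice, this is Voronoi's criterion for a lattice packing of balls to be locally densest (\cite{V1}, see also \cite[\S3.4]{Mar}). The sets to which we apply it need not contain any minimal vector. Here is the main result of this section.

\begin{thm}\label{realization}
Let $\Lambda$ be a lattice in $\R^n$, and let $S=-S$ be a perfect and eutactic subset of $\Rel(\Lambda)$. Then there is a symmetric convex polytope $K$ such that $\Lambda$ is the only critical lattice of $K$, and $S(K,\Lambda)=S$.
\end{thm}

The proof has a global and a local ingredient. Say that a lattice is {\sl oblique} if no two of its nonzero vectors are orthogonal. The global ingredient is the following statement, whose proof is postponed to the Appendix.

\begin{prop}\label{tiling}
Let $\Lambda$ be an oblique lattice with Voronoi cell $V$. Then $\Lambda$ is the only critical lattice of $2V$.
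\end{prop}

The local ingredient adapts the sufficiency part of Voronoi's criterion. With the ball replaced by its tangent half-spaces, the optimum becomes strict in the rotational directions as well.

\begin{lem}\label{local}
Let $S$ be perfect and eutactic. Then for every sufficiently small nonzero $n\times n$ matrix $X$,
$$Xv\cdot v\ge0\ \text{ for all }v\in S\quad\Longrightarrow\quad\det(I+X)>1.$$
\end{lem}

\begin{proof}
Choose $c>0$ such that the cone generated by the matrices $vv^t$ contains the closed ball in $\Sym_n$ of radius $c$ about $I$. Write $X=A+B$ with $A$ symmetric and $B$ skew-symmetric. Since $\tr(Avv^t)=Xv\cdot v\ge0$, we have $\tr(AY)\ge0$ for every $Y$ in the cone. Taking $Y=I-cA/\|A\|$ we get $\tr A\ge c\|A\|$, and this inequality is trivially true if $A=0$. Thus $\tr A\ge\|A\|^2$ as soon as $\|X\|\le c$. Since $\tr(X^2)=\|A\|^2-\|B\|^2$ and $\|X\|^2=\|A\|^2+\|B\|^2$, we obtain
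\begin{align*}
\log\det(I+X)&=\tr A-\tfrac12\|A\|^2+\tfrac12\|B\|^2+O(\|X\|^3)\\
&\ge\tfrac12\|X\|^2+O(\|X\|^3).
\end{align*}
The last expression is positive for small $X\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realization} assuming Proposition \ref{tiling}]
We first reduce to the case of an oblique lattice. For nonzero $v,w\in\Lambda$ the function $g\mapsto gv\cdot gw$ is a nonzero polynomial, so $g\Lambda$ is oblique for almost every $g\in\GL_n(\R)$. If $g$ is close to $I$, then $gS\subset\Rel(g\Lambda)$. Indeed, the inequality $gv\cdot gw<|gw|^2$ is then automatic for $|w|>2|v|$, and only finitely many strict inequalities in \eqref{relevant} remain to be preserved. Also, $gS$ is perfect and eutactic, since $(g^tg)^{-1}$ is close to $I$ and hence lies in the interior of the cone generated by the matrices $vv^t$. If a polytope $K$ works for the pair $(g\Lambda,gS)$, then $g^{-1}K$ works for $(\Lambda,S)$. So we may assume that $\Lambda$ is oblique.

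For $0\le\varepsilon<1$ let $K_\varepsilon$ be the set of $x\in\R^n$ satisfying
\begin{equation}\label{Keps}
\begin{cases}
x\cdot v\le|v|^2&\text{for }v\in S,\\
x\cdot v\le(1-\varepsilon)|v|^2&\text{for }v\in\Rel(\Lambda)\sm S.
\end{cases}
\end{equation}
This is a symmetric convex polytope, $K_0=2V$, and $(1-\varepsilon)K_0\subset K_\varepsilon\subset K_0$. In particular $\Lambda$ is admissible for $K_\varepsilon$. By \eqref{relevant}, there are $\varepsilon_0\in(0,1)$ and open neighborhoods $N_v$ of the points $v\in S$ such that
\begin{equation}\label{slack}
x\cdot w<(1-\varepsilon_0)|w|^2\quad\text{for all }x\in N_v\text{ and }w\in\Rel(\Lambda)\sm\{v\}.
\end{equation}

Let us check that $S(K_\varepsilon,\Lambda)=S$ for $0<\varepsilon\le\varepsilon_0$. The inclusion $S\subset\partial K_\varepsilon$ follows from \eqref{slack}. Conversely, let $v$ be a nonzero point of $\Lambda\cap K_\varepsilon$. Then $v\in2V$, so $v\cdot w\le|w|^2$ for all $w\in\Lambda$. Equality means that $w$ is orthogonal to $v-w$, which in an oblique lattice forces $w\in\{0,v\}$. Hence $v$ is relevant, and the second line of \eqref{Keps} shows that $v\in S$.

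It remains to show that $\Lambda$ is the only critical lattice of $K_\varepsilon$ when $\varepsilon$ is small. If not, there are $\varepsilon_j\to0$ and critical lattices $\Lambda_j\ne\Lambda$ of $K_{\varepsilon_j}$. By Lemma \ref{limit} and Proposition \ref{tiling} we may assume that $\Lambda_j=(I+X_j)\Lambda$, where $X_j\to0$ and $X_j\ne0$. Let $j$ be large and $v\in S$. The point $v+X_jv$ lies in $N_v$, but not in the interior of $K_{\varepsilon_j}$. In view of \eqref{slack} this is possible only if $X_jv\cdot v\ge0$. Lemma \ref{local} now gives $\covol(\Lambda_j)>\covol(\Lambda)$. Since $\Lambda$ is admissible for $K_{\varepsilon_j}$, the lattice $\Lambda_j$ is not critical, a contradiction.
\end{proof}

\section{Lattices containing the root lattice}\label{roots}

In this section we identify Euclidean $n$-space with the hyperplane
$$E:=\{x\in\R^{n+1}:x_1+\dots+x_{n+1}=0\}.$$
The root lattice $A_n:=E\cap\Z^{n+1}$ is generated by its $n(n+1)$ shortest nonzero vectors, which form the set
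$$\Phi:=\{e_i-e_j:i\ne j\}.$$
Let $\cB$ be the union of the closed balls with diameters $[0,v]$, $v\in\Phi$:
$$\cB:=\bigcup_{v\in\Phi}\big\{x\in E:|x-\tfrac12v|^2\le\tfrac12\big\}.$$
The results of \S\S\ref{prelim}--\ref{construction} combine into the following criterion.

\begin{prop}\label{criterion}
Let $n\ge2$, and let $\Lambda\subset E$ be a lattice containing $A_n$ such that $\Lambda\sm A_n$ is disjoint from $\cB$. Then there is an open set of convex bodies in $E$, containing a centrally symmetric polytope, all of whose densest lattice packings have component group isomorphic to $\Lambda/A_n$.
\end{prop}

\begin{proof}
The $n(n+1)/2$ matrices $(e_i-e_j)(e_i-e_j)^t$, $i<j$, are linearly independent, as one sees from their off-diagonal entries. They vanish on $E^\perp$, so they give a basis of the space of symmetric operators on $E$. Their sum acts on $E$ as multiplication by $n+1$. Hence $\Phi$ is perfect and eutactic in $E$.

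Let $v\in\Phi$. For a nonzero $w\in A_n$ we have $v\cdot w\le|v||w|\le|w|^2$, with equality throughout only if $w=v$. For $w\in\Lambda\sm A_n$ the inequality $v\cdot w<|w|^2$ holds because $w\notin\cB$. Thus $\Phi\subset\Rel(\Lambda)$. Now apply Theorem \ref{realization} with $S=\Phi$, and then Corollary \ref{stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Since $n+1\ge6$, we can put
$$h:=\tfrac12(1,1,1,-1,-1,-1,0,\dots,0)\in E,\qquad\Lambda:=A_n\cup(A_n+h).$$
As $2h\in A_n$, this is a lattice containing $A_n$ with index $2$. (For $n=5$ it is one of the lattices introduced by Coxeter in \cite{Co}.) Let $x\in A_n+h$ and $v\in\Phi$. Six coordinates of $x$ belong to $\frac12+\Z$, and $v$ has only two nonzero coordinates. So at least four coordinates of $x-\frac12v$ belong to $\frac12+\Z$, and $|x-\frac12v|^2\ge1$. Thus $x\notin\cB$, and Proposition \ref{criterion} applies.
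\end{proof}

\begin{rem}
The choice $\Lambda=A_n$ gives a non-empty open set of bodies all of whose densest lattice packings are connected. So for $n\ge5$ neither behavior is typical in the sense of Baire category.
\end{rem}

To obtain larger groups we choose $\Lambda$ at random. This is an averaging argument of Minkowski--Hlawka type, cf.\ \cite{Ro}.

\begin{proof}[Proof of Theorem \ref{many}{\rm(b)}]
Consider the torus $T:=E/A_n$, and let $\overline\cB\subset T$ be the image of $\cB$. The $d$-torsion subgroup $T[d]=(\frac1dA_n)/A_n$ has $d^n$ elements. Let $\beta_d$ be the proportion of them lying in $\overline\cB$.

A point of $E$ is determined by its first $n$ coordinates. So for $v\in\Phi$, the number of $x\in\frac1dA_n$ with $|x-\frac12v|^2\le\frac12$ is at most
$$e^{n/2}\prod_{i=1}^n\sum_{k\in\Z}\exp\Big(-n\big(\tfrac kd-\tfrac{v_i}2\big)^2\Big)\le e^{n/2}\Big(1+d\sqrt{\pi/n}\Big)^n.$$
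Here we bounded the sum of a unimodal function over $\Z$ by its maximum plus its integral. It follows that
\begin{equation}\label{beta}
\beta_d\le n(n+1)\left(\frac{\sqrt e}{d}+\sqrt{\frac{\pi e}{n}}\right)^n.
\end{equation}
Note that $\sqrt e/2<0.825$ and $\sqrt{\pi e}<2.93$. So for large $n$, \eqref{beta} gives
$$\beta_d\le n(n+1)(0.83)^n\ \text{ if }d\ge2,\qquad \beta_d\le n(n+1)\Big(\frac{2.95}{\sqrt n}\Big)^n\ \text{ if }d>n.$$

Put $\Sigma:=\sum_{\gamma\in G\sm\{0\}}\beta_{\operatorname{ord}(\gamma)}$. If $\#G\le(6/5)^n$, then $\Sigma\le n(n+1)(0.996)^n$. If $G$ is cyclic of order at most $(n/9)^{n/2}$, then it has at most $n^2$ elements of order at most $n$, and
$$\Sigma\le n(n+1)\Big(n^2(0.83)^n+(2.95/3)^n\Big).$$
In both cases $\Sigma<1$ once $n$ exceeds an absolute constant.

Now choose $\varphi$ uniformly at random in the finite group $\operatorname{Hom}(G,T)$. Let $\gamma\in G$ have order $d$. Since $T$ is divisible, every homomorphism $\Z\gamma\to T$ extends to $G$. Hence $\varphi\mapsto\varphi(\gamma)$ is a homomorphism onto $T[d]$, and $\varphi(\gamma)$ is uniformly distributed in $T[d]$. As $\Sigma<1$, there is $\varphi$ with $\varphi(\gamma)\notin\overline\cB$ for all $\gamma\ne0$. This $\varphi$ is injective, because $0\in\cB$. Let $\Lambda\subset E$ be the preimage of $\varphi(G)$. Then $\Lambda/A_n\cong G$, and $\Lambda\sm A_n$ is disjoint from $\cB$. It remains to apply Proposition \ref{criterion}.
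\end{proof}

\section{Connectedness in dimensions at most four}\label{low}

We prove Theorem \ref{four} by contradiction. Throughout this section $n\le4$, the lattice $\Lambda$ is locally critical for $K$, $S=S(K,\Lambda)$, and we assume that $L:=\Z S$ is different from $\Lambda$.

By Lemma \ref{sd}, $L$ has finite index in $\Lambda$. So there are a prime $p$ and a lattice $M$ with
$$L\subset M\subset\Lambda,\qquad[M:L]=p.$$
Write $x\mapsto\bar x$ for the projection of $L$ onto $\overline L:=L/pL$, an $n$-dimensional vector space over $\F_p$. The subspace $\cA:=pM/pL$ of $\overline L$ is one-dimensional. Since $S$ generates $L$,
\begin{equation}\label{spans}
\text{the image $\overline S$ of $S$ spans }\overline L.
\end{equation}
Convexity of $K$ gives the following restriction.

\begin{lem}\label{sums}
Let $k\le p$, and let $x_1,\dots,x_k\in S$ satisfy $\bar x_1+\dots+\bar x_k\in\cA$. Then
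$$x_1+\dots+x_k=py\quad\text{with }y\in S\cup\{0\}.$$
In particular, $\bar x_1+\dots+\bar x_k=0$. If $k<p$, then $y=0$.
\end{lem}

\begin{proof}
The point $y:=\frac1p(x_1+\dots+x_k)$ lies in $M\subset\Lambda$, and $\|y\|_K\le k/p$.
\end{proof}

Taking $k=1$, we see that $\overline S$ does not meet $\cA$. Taking $k=2$, we see that for odd $p$ the map $S\to\overline L/\cA$ is injective. We now exclude all values of $p$, starting with $p=2$. For strictly convex $K$ this first case is a count of residue classes; the two claims in the proof deal with segments on the boundary.

\begin{prop}\label{two}
$p\ne2$.
\end{prop}

\begin{proof}
Suppose that $p=2$. Divide $S$ into {\sl classes} according to the image in $\overline L/\cA\cong\F_2^{n-1}$. There are at most $2^{n-1}-1$ classes, and each is a union of pairs $\pm x$. By Lemma \ref{sums}, if $x$ and $y$ are in the same class, then
\begin{equation}\label{midpoints}
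\bar x=\bar y,\qquad\text{and}\qquad\tfrac12(x+y),\ \tfrac12(x-y)\in S\ \text{ unless }y=\pm x.
\end{equation}

\begin{claim}
Each class consists of at most two pairs.
\end{claim}

\begin{proof}
Suppose that $\pm x,\pm y,\pm z$ are three different pairs in one class. Put $a=\frac12(y+z)$, $b=\frac12(x+z)$ and $c=\frac12(x+y)$. By \eqref{midpoints}, the seven vectors
$$a,\quad b,\quad c,\quad a-b,\quad b-c,\quad c-a,\quad b+c-a=x$$
belong to $S$, so their images in $\overline L/\cA$ are nonzero. Modulo $2L$ they are all the nontrivial linear combinations of $a,b,c$. Hence the images of $a,b,c$ in $\overline L/\cA$ are linearly independent. This forces $n=4$, and then every class contains one of the seven vectors. By \eqref{midpoints}, $\overline S$ lies in the span of $\bar a,\bar b,\bar c$, contrary to \eqref{spans}.
\end{proof}

Call a class {\sl double} if it consists of two pairs. For each double class fix a labeling $\{\pm x,\pm y\}$, put $m:=\frac12(x+y)\in S$, and draw an arrow from this class to the class of $m$. Note that $U(m)=U(x)\cap U(y)$.

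\begin{claim}
The arrows form no directed cycle.
\end{claim}

\begin{proof}
In the above notation, take $u\in U\big(\frac12(x-y)\big)$. Then $u(x)=1$ and $u(y)=-1$, so $u\in U(x)\sm U(m)$ and $-u\in U(y)\sm U(m)$. Thus for every element $s$ of a double class there is an element $s'=\pm m$ of the target class with $U(s')\subsetneq U(s)$. Going around a cycle repeatedly would give an infinite strictly decreasing sequence of sets $U(s)$, $s\in S$. This is impossible, since $S$ is finite.
\end{proof}

We can therefore order the classes so that the target of each arrow comes before its source. Choose the functionals $u_v$ of Lemma \ref{sd} class by class in this order, always with $u_{-v}=-u_v$. For a class $\{\pm x\}$ take any $u_x\in U(x)$. For a double class take $u_x=u_y=u_m$, where $u_m$ has already been chosen. In the latter case the forms \eqref{forms} satisfy
$$\ell_x+\ell_y=2\ell_m.$$
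So each class increases the dimension of the span of the forms by at most one. Lemma \ref{sd} yields
\begin{equation}\label{threshold}
\tfrac12n(n+1)\le2^{n-1}-1,
\end{equation}
which is false for $n=1,2,3,4$.
\end{proof}

Observe that \eqref{threshold} becomes an equality for $n=5$, the dimension in which the examples of Theorem \ref{five} begin.

\smallskip

From now on $p$ is odd. By \eqref{spans} we can identify $\overline L$ with $\F_p^n$ using a basis contained in $\overline S$. For $t\in\F_p$ let $[t]$ be the least absolute value of an integer representing $t$. Define the {\sl weight} (also known as the Lee weight) of $\xi\in\F_p^n$ by
$$\wt(\xi):=[\xi_1]+\dots+[\xi_n].$$
A vector of weight $k$ is a sum of $k$ elements of $\overline S$. Fix a generator $a=(a_1,\dots,a_n)$ of $\cA$. Lemma \ref{sums} shows that
\begin{equation}\label{weights}
\wt(ta)\ge p+1\quad\text{and}\quad\wt(\xi-ta)\ge p\qquad\text{for all }t\in\F_p^\times,\ \xi\in\overline S.
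\end{equation}
The bound $p\le5$ in the next statement can also be read off from the classification of lattice octahedra \cite{Wolff, Mo}. We give a direct proof, whose second half is an equidistribution property of codes of constant weight, cf.\ \cite{Wood}.

\begin{prop}\label{odd}
$n=4$, all the $a_i$ are nonzero, $\wt(a)=p+1$, and $p\in\{3,5\}$.
\end{prop}

\begin{proof}
The average of $[ta_i]$ over $t\in\F_p^\times$ is $(p+1)/4$ if $a_i\ne0$, and is zero otherwise. Since $n\le4$, the first inequality in \eqref{weights} can hold only if $n=4$, all the $a_i$ are nonzero, and $\wt(ta)=p+1$ for every $t\in\F_p^\times$.

Let $\chi$ be a nontrivial character of $\F_p^\times$ with $\chi(-1)=1$, extended by $\chi(0)=0$, and let $\tau(\chi)\ne0$ be its Gauss sum. The Fourier series of the distance to the nearest integer gives
$$\frac{[t]}p=\frac14-\frac2{\pi^2}\sum_{k\ge1\text{ odd}}\frac{\cos(2\pi kt/p)}{k^2}.$$
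Hence
$$\sigma(\chi):=\sum_{t\in\F_p^\times}\chi(t)[t]=-\frac{2p\,\tau(\chi)}{\pi^2}\sum_{k\ge1\text{ odd}}\frac{\overline{\chi(k)}}{k^2}.$$
This is nonzero, because the term $k=1$ of the last sum equals $1$, while the absolute values of the other terms add up to at most $\pi^2/8-1<1$. As $\wt(ta)$ does not depend on $t$, we have
$$0=\sum_{t\in\F_p^\times}\chi(t)\wt(ta)=\sigma(\chi)\sum_{i=1}^4\overline{\chi(a_i)}.$$
So every nontrivial character of the group $\F_p^\times/\{\pm1\}$ has sum zero over $a_1,\dots,a_4$. Consequently all elements of this group occur equally often among the images of the $a_i$. Thus $(p-1)/2$ divides $4$, and since $p$ is prime, it is $3$ or $5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
By Propositions \ref{two} and \ref{odd} we have $n=4$ and $p\in\{3,5\}$. Lemma \ref{sd} gives $\#S\ge20$.

\smallskip

\textit{The case $p=3$.} The projective plane of $\overline L/\cA\cong\F_3^3$ has $13$ points. The pairs $\pm x$ in $S$ define distinct points of this plane, which form a set $Q$ with $\#Q\ge10$. Suppose that $x,y,z\in S$ define three distinct collinear points. Then $\bar x\pm\bar y\pm\bar z\in\cA$ for some choice of signs. By Lemma \ref{sums},
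\begin{equation}\label{collinear}
\bar z\text{ lies in the span of }\bar x\text{ and }\bar y\text{ in }\overline L.
\end{equation}
There are four lines through any given point of $Q$, and at most three points lie outside $Q$. So some line $\lambda$ is contained in $Q$. Choose $x,y\in S$ defining two different points of $\lambda$, and $z\in S$ defining a point off $\lambda$. By \eqref{collinear}, the elements of $\overline S$ lying over $\lambda$ are in the span of $\bar x$ and $\bar y$. Any point of $Q\sm\lambda$, other than that of $z$, is collinear with the point of $z$ and a point of $\lambda$. Using \eqref{collinear} again, we see that $\overline S$ lies in the span of $\bar x,\bar y,\bar z$. This contradicts \eqref{spans}.

\smallskip

\textit{The case $p=5$.} The vector $a$ has four nonzero coordinates and weight $6$. After permuting the basis vectors and changing their signs, we may assume that
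$$a=(1,1,2,2),\qquad 2a=(2,2,-1,-1).$$
Let $\Xi$ be the set of nonzero $\xi\in\F_5^4$ such that
$$W(t):=\wt(\xi-ta)\ge5\quad\text{for all }t\in\F_5^\times.$$
By \eqref{weights}, $S$ is mapped injectively into $\Xi$. So it suffices to prove that $\#\Xi\le16$.

The weight and the line $\cA$ are preserved by the transpositions $\xi_1\leftrightarrow\xi_2$ and $\xi_3\leftrightarrow\xi_4$, and by the map $\xi\mapsto(\xi_3,\xi_4,-\xi_1,-\xi_2)$, whose square is $-I$. Hence $\Xi$ is invariant under these symmetries. Take $\xi\in\Xi$, and represent its coordinates by integers in $\{0,\pm1,\pm2\}$. Each coordinate contributes $6$ to $\sum_{t\in\F_5}W(t)$, so this sum is $24$. Therefore
\begin{equation}\label{light}
\wt(\xi)=W(0)\le4.
\end{equation}

We first show that no coordinate of $\xi$ equals $\pm2$. Otherwise, by symmetry, we may assume that $\xi_3=2$. Then
$$10\le W(1)+W(-1)=\sum_{i=1}^2\big([\xi_i-1]+[\xi_i+1]\big)+1+\big([\xi_4-2]+[\xi_4+2]\big).$$
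The last bracket is at most $4$. The number $[s-1]+[s+1]$ equals $3$ for $s=\pm2$, and equals $2$ otherwise. So one of $\xi_1,\xi_2$, say $\xi_1$, is $\pm2$, and \eqref{light} gives $\xi=(\pm2,0,2,0)$. But $W(1)=4$ for $\xi=(2,0,2,0)$, and $W(-2)=4$ for $\xi=(-2,0,2,0)$. Neither vector is in $\Xi$.

Thus all the coordinates are in $\{0,\pm1\}$. Suppose that $\xi_1+\xi_2$ and $\xi_3+\xi_4$ are not both zero. By symmetry we may assume that $\xi_1+\xi_2\ge1$. The inequality
$$5\le W(1)=(2-\xi_1-\xi_2)+[\xi_3-2]+[\xi_4-2]$$
then forces $\{\xi_1,\xi_2\}=\{0,1\}$ and $\xi_3,\xi_4\in\{0,-1\}$. Next,
$$5\le W(2)=3+[\xi_3+1]+[\xi_4+1]$$
forces $\xi_3=\xi_4=0$, so that $\wt(\xi)=1$.

We conclude that $\xi$ is either one of the $8$ vectors of weight one, or one of the $8$ nonzero vectors $(s,-s,s',-s')$ with $s,s'\in\{0,\pm1\}$. Hence $20\le\#S\le\#\Xi\le16$, and this contradiction finishes the proof.
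\end{proof}

\section{Appendix: Proof of Proposition \ref{tiling}}\label{appendix}

Let $\Lambda$ be an oblique lattice in $\R^n$, $n\ge2$, with Voronoi cell $V$. As is usual in the theory of parallelohedra (cf.\ \cite{V2, Mc}), we study a tiling by projecting along a {\sl ridge}, that is, a face of dimension $n-2$. For a ridge $R$ of $V$, let $\Pi$ be the two-dimensional linear subspace orthogonal to $R$, and let $\rho:\R^n\to\Pi$ be the orthogonal projection. Then $P:=\rho(V)$ is a polygon symmetric about the origin. By the {\sl cone} of a polytope $Z$ at a point $x\in Z$ we mean the set $\R_{\ge0}(Z-x)$.

\begin{lem}\label{angles}
The polygon $P$ has at least six vertices. If the cones of $P$ at two different vertices have a common boundary ray, then the sum of their angles is greater than $\pi$.
\end{lem}

\begin{proof}
Write $R=F_v\cap F_w$, so that $\Pi$ is spanned by $v$ and $w$. The facets $F_{\pm v}$ and $F_{\pm w}$ project onto four edges of $P$. If there were no other edges, we would have
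$$P=\big\{x\in\Pi:|x\cdot v|\le\tfrac12|v|^2,\ |x\cdot w|\le\tfrac12|w|^2\big\}.$$
Since $\Lambda$ is oblique, we can choose $w'=\pm w$ with $v\cdot w'<0$. One vertex $x$ of this parallelogram satisfies
$$x\cdot(v+w')=\tfrac12|v|^2+\tfrac12|w'|^2>\tfrac12|v+w'|^2.$$
As $v+w'\in\Pi$, the same inequality holds for any point of $V$ projecting to $x$. This contradicts \eqref{cell}, and the first assertion follows.

Now let $e$ be the direction of the common ray. Exactly two edges of $P$ are parallel to $e$. They have the form $[b,c]$ and $[-c,-b]$, where $c-b$ is a positive multiple of $e$. So the two vertices in question are $b$ and $-c$, and the two angles are those of $P$ at the adjacent vertices $b$ and $c$. If $P$ has $2k$ vertices, then any $k$ consecutive exterior angles add up to $\pi$. Since $k\ge3$, the exterior angles at $b$ and $c$ add up to less than $\pi$. Hence the interior angles add up to more than $\pi$.
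\end{proof}

\begin{proof}[Proof of Proposition \ref{tiling}]
The translates of $V$ by $\Lambda$ form a packing of density $1$, so $\Lambda$ is critical for $2V$. Let $\Lambda'$ be any critical lattice of $2V$. Then $\covol(\Lambda')=\vol(V)$, so the sets $V+z$, $z\in\Lambda'$, tile $\R^n$. We call them {\sl tiles}. It suffices to show that $\Rel(\Lambda)\subset\Lambda'$, for then $\Lambda\subset\Lambda'$, and the two lattices have the same covolume.

Take $v\in\Rel(\Lambda)$. The facet $F_v$ is covered by finitely many tiles other than $V$. One of them, say $V+z$, meets it in a set of dimension $n-1$. This set lies in the facet of $V+z$ with outer normal $-v$, which is
$$F':=F_{-v}+z=F_v+(z-v).$$
We claim that $z=v$.

Suppose not. Then $F'$ is a nontrivial translate of $F_v$ inside the same hyperplane, so it is not contained in $F_v$. Its relative interior thus meets both $F_v$ and the complement of $F_v$, and hence meets the relative boundary of $F_v$. So the relative interior of $F'$ contains a non-empty open piece of the relative interior of some ridge $R\subset F_v$. The tiles have only countably many faces. We can therefore choose a point $x$ in this piece such that, for every face of a tile which contains $x$, the affine hull of that face contains $R$.

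Define $\Pi$, $\rho$ and $P$ from $R$ as above, and consider any tile $V+z'$ containing $x$. By the choice of $x$, the cone of $V+z'$ at $x$ is invariant under translations parallel to $R$. So it is the full preimage of its projection to $\Pi$, and this projection is the cone of $P$ at $\rho(x-z')$. Since the tiles containing $x$ cover a neighborhood of $x$ without overlapping, these plane cones cover $\Pi$ and have disjoint interiors.

The plane cone coming from $V+z$ is a half-plane, because $x$ is in the relative interior of $F'$. So the other cones fill the opposite half-plane, and their angles add up to $\pi$. The cone coming from $V$ has angle less than $\pi$, because $x\in R$. Hence there are at least two other cones, and all of them have angles less than $\pi$, which means that they are cones of $P$ at vertices. Two neighboring ones have a common boundary ray. By Lemma \ref{angles} their angles add up to more than $\pi$, a contradiction. Thus $v=z\in\Lambda'$, as required.
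\end{proof}

\begin{thebibliography}{CS95}

\bibitem[BH]{BH} U.\ Betke and M.\ Henk, \textit{Densest lattice packings of $3$-polytopes}, Comput.\ Geom.\ \textbf{16} (2000), 157--186.

\bibitem[Ca]{Ca} J.\,W.\,S.\ Cassels, \textit{An introduction to the geometry of numbers}, Springer, Berlin, 1959.

\bibitem[CS95]{CS95} J.\,H.\ Conway and N.\,J.\,A.\ Sloane, \textit{What are all the best sphere packings in low dimensions?}, Discrete Comput.\ Geom.\ \textbf{13} (1995), 383--403.

\bibitem[CS99]{CS} J.\,H.\ Conway and N.\,J.\,A.\ Sloane, \textit{Sphere packings, lattices and groups}, 3rd ed., Springer, New York, 1999.

\bibitem[Co]{Co} H.\,S.\,M.\ Coxeter, \textit{Extreme forms}, Canad.\ J.\ Math.\ \textbf{3} (1951), 391--441.

\bibitem[Gr]{Gr} P.\,M.\ Gruber, \textit{Convex and discrete geometry}, Grundlehren Math.\ Wiss.\ 336, Springer, Berlin, 2007.

\bibitem[Mah]{Ma} K.\ Mahler, \textit{On lattice points in $n$-dimensional star bodies.\ I.\ Existence theorems}, Proc.\ Roy.\ Soc.\ London Ser.\ A \textbf{187} (1946), 151--187.

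\bibitem[Mar]{Mar} J.\ Martinet, \textit{Perfect lattices in Euclidean spaces}, Grundlehren Math.\ Wiss.\ 327, Springer, Berlin, 2003.

\bibitem[MS]{MS} J.\ Martinet and A.\ Sch\"urmann, \textit{Bases of minimal vectors in lattices, III}, Int.\ J.\ Number Theory \textbf{8} (2012), 551--567.

\bibitem[Mc]{Mc} P.\ McMullen, \textit{Convex bodies which tile space by translation}, Mathematika \textbf{27} (1980), 113--121.

\bibitem[Mi]{Mi} H.\ Minkowski, \textit{Dichteste gitterf\"ormige Lagerung kongruenter K\"orper}, Nachr.\ Ges.\ Wiss.\ G\"ottingen, Math.-Phys.\ Kl.\ (1904), 311--355.

\bibitem[Mo]{Mo} L.\,J.\ Mordell, \textit{Lattice octahedra}, Canad.\ J.\ Math.\ \textbf{12} (1960), 297--302.

\bibitem[Ro]{Ro} C.\,A.\ Rogers, \textit{Existence theorems in the geometry of numbers}, Ann.\ of Math.\ (2) \textbf{48} (1947), 994--1002.

\bibitem[SD]{SD} H.\,P.\,F.\ Swinnerton-Dyer, \textit{Extremal lattices of convex bodies}, Proc.\ Cambridge Philos.\ Soc.\ \textbf{49} (1953), 161--162.

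\bibitem[V1]{V1} G.\ Voronoi, \textit{Sur quelques propri\'et\'es des formes quadratiques positives parfaites}, J.\ Reine Angew.\ Math.\ \textbf{133} (1908), 97--178.

\bibitem[V2]{V2} G.\ Voronoi, \textit{Recherches sur les parall\'ello\`edres primitifs}, J.\ Reine Angew.\ Math.\ \textbf{134} (1908), 198--287.

\bibitem[Wol]{Wolff} K.\,H.\ Wolff, \textit{\"Uber kritische Gitter im vierdimensionalen Raum}, Monatsh.\ Math.\ \textbf{58} (1954), 38--56.

\bibitem[Woo]{Wood} J.\,A.\ Wood, \textit{The structure of linear codes of constant weight}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{354} (2002), 1007--1026.

\end{thebibliography}

\end{document}
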